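\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{A contraction proof of stable oscillations\\
in a viscous conservation law coupled to a relaxation oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous conservation law coupled to a fast ordinary
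differential equation that was introduced by Barr\'e, Berglund and Horii.
We give a short proof of their theorem that a small viscosity selects an
isolated, exponentially stable periodic solution. The proof shows that the
Poincar\'e map is a contraction, using a shear of the profile, an energy
estimate and a scalar comparison argument. It needs no relation between the
two small parameters. The decay estimates in the original statement have to
be amended, notably by an asymptotic phase and an arbitrarily weak
exponential weight, and we show by examples that the amendments are necessary.
\end{abstract}

\leftline{\small 2020 {\it Mathematical Subject Classification.\/}
35B10, 34C26 (primary), 35B35, 35K55 (secondary).}

\section{Introduction}

In a dusty plasma, the region free of particles can expand and contract
periodically. As an idealised model of such oscillations, Barr\'e, Berglund
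and Horii~\cite{BBH} coupled a density $n(t,x)$, $x\in\R$, to a fast scalar
variable $E(t)$ through
\begin{equation}
\label{eq:system}
\begin{aligned}
 \partial_t n &= -a(E,M)\,\partial_x[n(1-n)] + \eps\,\partial_{xx}n\;,\\
 \eta\dot E &= g(E,M)\;,\qquad M(t) = -\int_{-\infty}^0 n(t,x)\dd x\;,
\end{aligned}
\end{equation}
with $n\to0$ as $x\to-\infty$ and $n\to1$ as $x\to+\infty$. For $\eps=0$ and
symmetric data, the pair $(E,M)$ performs relaxation oscillations, and there is
an infinite-dimensional family of periodic profiles. The main theorem
of~\cite{BBH} says that a small $\eps>0$ selects one periodic solution, which
attracts its neighbours at a rate of order $\eps$.

The proof in~\cite{BBH}, which is the only one we know of, works with the
reciprocal function of $n$. It covers the $(E,M)$-plane by eight charts, and
controls the folds by results of~\cite{SW}. After averaging, it studies the
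spectrum of a rank-one perturbation of a singular Sturm--Liouville operator,
and concludes with analytic semigroups and the implicit function theorem.
Our proof uses three elementary steps instead.
\begin{itemize}
\item A shear of the graph of $n$ removes the inviscid motion. What is left is
a slow, uniformly parabolic equation, in the original time variable.
\item The averaged linearisation is dissipative for an explicit quadratic form.
This takes one integration by parts.
\item Near a fold, one solution of the fast equation is trapped between two time
translates of another. This gives Lipschitz bounds that are uniform in $\eta$,
without any fold asymptotics.
\end{itemize}
Banach's fixed-point theorem then yields existence, isolation and stability
together.

No result of~\cite{BBH} is used, but two ideas come from there. Our shear is a
form of their substitution $Y=X+4m\ph$, and the averaged profile of
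Proposition~\ref{prop:profile} is their stationary solution, found by the same
mass balance. Exponential weights for viscous fronts go back to
Sattinger~\cite{Sat}; see~\cite{How} for decay without such weights,
and~\cite{BSZ} for time-periodic shocks. Our quadratic form is a relative
entropy in the sense of Michel, Mischler and Perthame~\cite{MMP}, taken with
respect to a supersolution. Combining bounds in a high norm with contraction in
a low norm is a standard device~\cite{Kato}. Lemma~\ref{lem:tracking} is
classical in the absence of forcing~\cite{MR}, and the weight used along the
fast jumps is a contraction metric as in~\cite{LS}.

Section~\ref{sec:results} states the hypotheses and the theorem, and compares
them with those of~\cite{BBH}. Section~\ref{sec:averaging} treats the partial
differential equation and Section~\ref{sec:ode} the oscillator.
Section~\ref{sec:proof} combines the two. The appendix contains the examples
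that force the changes in the statement.

\section{Model and results}
\label{sec:results}

\subsection{The slow--fast system}
\label{ssec:model}

\begin{assumption}[Properties of $a$ and $g$]\hfill
\label{ass:ag}
\begin{itemize}
\item \textbf{Critical manifold:} $a$ and $g$ are $C^2$, and $g$ has the sign of
$M-h(E)$ for a $C^2$ function $h$. There are $E_-<E_+$ such that $h'<0$ on
$(E_-,E_+)$ and $h'>0$ outside $[E_-,E_+]$. We set $M_\pm=h(E_\mp)$.
\item \textbf{Relaxation cycle:} The left branch $e_-(M)\le E_-$ and the right
branch $e_+(M)\ge E_+$ of $\{g=0\}$ exist for $M\in[M_-,M_+]$. On these arcs
$\partial_Mg>0$, while $a>0$ on the left one and $a<0$ on the right one.
\item \textbf{Sign:} $M_+<0$.
\end{itemize}
\end{assumption}

This is \cite[Assumption~2.4]{BBH}, with the conditions used in the proof there
made explicit. The second item says that the singular cycle exists and is
normally hyperbolic off the folds, as needed in \cite[Section~4.2.2]{BBH}. The
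third is the condition found in \cite[Section~5.1]{BBH}. It replaces the printed
requirement $h>0$, which cannot be intended since $M$ is negative. For $\eta=0$,
it is understood that $E=e_\pm(M)$, and that $E$ changes branch on reaching a
fold.

As in~\cite{BBH}, all profiles are \emph{symmetric}, meaning that
$n(-x)=1-n(x)$. For $\alpha>0$, let $H^j_\alpha$ be the space with norm
\[
 \norm{w}_j^2=\sum_{i=0}^j\int_\R\abs{w^{(i)}(x)}^2\cosh(\alpha x)\dd x\;.
\]
After subtracting a smooth step from $n$, the system~\eqref{eq:system} is a
semilinear parabolic equation in $H^j_\alpha\times\R$ for any $j\ge2$, and $M$ is
a bounded affine functional. We use the standard local theory
\cite[Chapter~3]{Henry}. There is a unique maximal solution, continuous in this
space, which persists as long as it stays bounded. For $t>0$ it lies in every
$H^l_\alpha$, and if $\eta>0$ it is a $C^1$ function of $t$ and of the data.
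For $\eta=0$ the theory is applied between jumps.

Uniqueness preserves the symmetry. Moreover, $\partial_xn$ solves a linear
parabolic equation with bounded coefficients. By the strong maximum principle, a
nondecreasing initial profile thus gives
\begin{equation}
\label{eq:monotone}
 \partial_xn(t,x)>0\;,\qquad 0<n(t,x)<1\qquad\text{for all $t>0$ and $x\in\R$}\;.
\end{equation}

\subsection{The case $\eps=0$}

For $\eps=0$, one has the closed system $\dot M=\frac14a$, $\eta\dot E=g$
(see~\eqref{eq:u} below). Set
\[
 M_\Sigma=\tfrac12(M_-+M_+)\;,\qquad E_\Sigma=e_-(M_\Sigma)\;.
\]
Let $(E^0,M^0)(t)$ be the solution for $\eta=0$ that starts at
$(E_\Sigma,M_\Sigma)$, and let $T^0$ be its period. Its orbit, completed by the
two jump segments, is the singular cycle $\Gamma$. For small $\eta>0$ there is a
limit cycle near $\Gamma$, as we shall also see in Section~\ref{ssec:existence}.
Its period $T^\eta$ is the common period of the inviscid family.

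\subsection{Main result and discussion}

\begin{theorem}[Main result]
\label{thm:main}
Under Assumption~\ref{ass:ag}, for every sufficiently small $\alpha>0$ there are
constants $\eps_0,\eta_0,r_0,\delta,C>0$ such that the following holds for
$0<\eps<\eps_0$ and $0\le\eta<\eta_0$.
\begin{enumerate}
\item The system~\eqref{eq:system} has a symmetric periodic solution $(n_p,E_p)$
satisfying~\eqref{eq:monotone}. Its period satisfies $\abs{T_p-T^\eta}\le C\eps$.
\item This solution is linearly asymptotically stable. Its Poincar\'e map reduces
the distance to the fixed point by a factor $1-\delta\eps$, in a norm equivalent
to that of $H^2_\alpha\times\R$. For $\eta>0$, all nontrivial Floquet multipliers
have modulus at most $1-\delta\eps$.
\item Let $n_0$ be symmetric and strictly increasing, and assume that for some
$t_0\in\R$,
\[
 d:=\norm{n_0-n_p(t_0)}_2+\abs{E_0-E_p(t_0)}\le r_0\;.
\]
Then the solution with data $(n_0,E_0)$ is global and
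satisfies~\eqref{eq:monotone}. There is a phase $t_*$ with
$\abs{t_*-t_0}\le Cd$ such that, for all $t\ge0$,
\begin{align}
 \norm{n(t)-n_p(t+t_*)}_2&\le C\mathrm{e}^{-\delta\eps t}d\;,
 \label{eq:decay_n}\\
 \inf_{s\in\R}\bigl[\abs{s}+\abs{E(t)-E_p(t+t_*+s)}\bigr]
 &\le C\mathrm{e}^{-\delta\eps t}d\;.
 \label{eq:decay_E}
\end{align}
In particular, no other periodic orbit meets this neighbourhood.
\end{enumerate}
\end{theorem}

The parameter range contains the range $\eta<c/\log(\eps^{-1})$
of~\cite[Theorem~2.7]{BBH}, and no separate bound on $\partial_xn_0$ is needed.
For $\eta>0$, the bound~\eqref{eq:decay_E} implies
$\abs{E(t)-E_p(t+t_*)}\le C\eta^{-1}\mathrm{e}^{-\delta\eps t}d$. The factor
$\eta^{-1}$ can be dropped away from the folds and the jumps.

The decay estimates printed in \cite[Theorem~2.7]{BBH} are not true as they
stand, so we do not prove them verbatim. Ours differ in four respects:
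\begin{enumerate}
\item[(A)] the phase is $t_*$ instead of $t_0$;
\item[(B)] the right-hand sides contain the joint distance $d$;
\item[(C)] the $H^2$ norm carries an arbitrarily weak exponential weight (the
norms used in the proof in \cite[Section~5]{BBH} are weighted too);
\item[(D)] the bound on $E$ that is uniform in $\eta$ allows an exponentially
small offset $s$ in time.
\end{enumerate}
Appendix~\ref{app} shows that none of these changes can be avoided.

In what follows, $c$ and $C$ are positive constants independent of $\eps$ and
$\eta$. Given two solutions, labelled $1$ and $2$, we write $\Delta M=M_1-M_2$,
and similarly for other quantities.

\section{Averaging}
\label{sec:averaging}

\subsection{Removing the inviscid motion}

The odd function $u=2n-1$ satisfies $M=-\frac12\int_0^\infty(1-u)\dd x$ and
\begin{equation}
\label{eq:u}
 \partial_tu=a\,u\,\partial_xu+\eps\,\partial_{xx}u\;,\qquad
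 \dot M=\frac14a-\frac\eps2\,\partial_xu(t,0)\;.
\end{equation}
We shear its graph by setting
\[
 A=4(M-M_\Sigma)\;,\qquad y=x+A(t)u(t,x)\;,\qquad v(t,y)=u(t,x)\;.
\]
Note that $v=u$ whenever $M=M_\Sigma$. Primes on $v$ denote $y$-derivatives, and
we put
\[
 \ph_A(s)=\frac{s}{1-As}\;,\qquad
 N_A(v)=\bigl[\ph_A(v')-\ph_A(v'(0))(1-v^2)\bigr]'\;.
\]

\begin{proposition}[Sheared system]
As long as $\inf_x(1+A\partial_xu)>0$, the function $v$ is odd, satisfies
$\int_0^\infty(1-v)\dd y=-2M_\Sigma$, and
\begin{equation}
\label{eq:v}
 \partial_tv=\eps N_A(v)\;,\qquad
 \dot M=\frac14a(E,M)-\frac\eps2\ph_A(v'(0))\;,\qquad \eta\dot E=g(E,M)\;.
\end{equation}
\end{proposition}

\begin{proof}
The chain rule gives $\partial_xu=\ph_A(v')$, $\partial_xy=(1-Av')^{-1}$ and
$(1-Av')\partial_tu=\partial_tv+\dot Avv'$. Multiplying~\eqref{eq:u} by $1-Av'$,
we get
\[
 \partial_tv+\dot Avv'=avv'+\eps[\ph_A(v')]'\;.
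\]
Since $\dot A=a-2\eps\ph_A(v'(0))$, this is~\eqref{eq:v}. Finally,
$\int_0^\infty(1-u)(1+A\partial_xu)\dd x=-2M+\frac12A=-2M_\Sigma$.
\end{proof}

\subsection{The averaged profile}

The function $A^0=4(M^0-M_\Sigma)$ has range $[-A_+,A_+]$, where
$A_+=2(M_+-M_-)$. For $\abs s<1/A_+$, let $\Phi(s)$ be the average of
$\ph_{A^0(t)}(s)$ over a period.

\begin{proposition}[Stationary solution]
\label{prop:profile}
There is a $\sigma>0$ such that the solution of
\begin{equation}
\label{eq:profile}
 \Phi(v_*')=\sigma(1-v_*^2)\;,\qquad v_*(0)=0
\end{equation}
satisfies $\int_0^\infty(1-v_*)\dd y=-2M_\Sigma$. It is smooth and odd, with
$0<v_*'\le v_*'(0)<1/A_+$. As $y\to\infty$, $1-v_*$ and all its derivatives are
$O(\mathrm{e}^{-2\sigma y})$. The average of $N_{A^0(t)}(v_*)$ over a period is zero.
\end{proposition}

\begin{proof}
We have $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi'>0$. Since $A^0$ is Lipschitz and
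attains $A_+$, we also have $\Phi(s)\to\infty$ as $s\uparrow1/A_+$.
Thus~\eqref{eq:profile} is a scalar autonomous equation for each $\sigma>0$, for
which $1$ is an equilibrium with exponent $-2\sigma$. Its solution satisfies
\[
 \int_0^\infty(1-v_*)\dd y=\int_0^1\frac{(1-m)\dd m}{\Phi^{-1}(\sigma(1-m^2))}\;.
\]
As $\sigma$ increases, this decreases continuously from $\infty$ to $A_+/2$. The
value $-2M_\Sigma$ is attained, because $-2M_\Sigma-A_+/2=-2M_+>0$. The last claim
follows from~\eqref{eq:profile} and $\Phi(v_*'(0))=\sigma$.
\end{proof}

From now on we fix $\alpha\in(0,2\sigma)$. Let $\cH^j$ be the space of odd
$w\in H^j_\alpha$ with $\int_0^\infty w=0$. Sheared profiles lie in $v_*+\cH^j$,
and $N_A$ takes its values in $\cH^{j-2}$. We also fix a compact neighbourhood $I$
of $[-A_+,A_+]$ and a small $r>0$, such that $1-Av'\ge c$ whenever $A\in I$ and
$\norm{v-v_*}_2\le r$. The shear and its inverse are continuous in this region,
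so the local theory of Section~\ref{ssec:model} carries over to~\eqref{eq:v}.

\begin{lemma}[Undoing the shear]
\label{lem:shear}
Let $A_1,A_2\in I$, $\norm{v_1-v_*}_2\le r$ and $\norm{v_2-v_*}_3\le r$. Then
$\norm{\Delta u}_2\le C(\norm{\Delta v}_2+\abs{\Delta A})$. Conversely, if $v_2$ is
as above and $\norm{\Delta u}_2+\abs{\Delta A}$ is small, then $v_1$ is well
defined and $\norm{\Delta v}_2\le C(\norm{\Delta u}_2+\abs{\Delta A})$.
\end{lemma}

\begin{proof}
Let $Y_i$ be the inverse of $y\mapsto y-A_iv_i(y)$. Then $u_i$, $\partial_xu_i$ and
$\partial_{xx}u_i$ have the form $\psi_i\circ Y_i$, with $\psi_i=v_i$,
$\ph_{A_i}(v_i')$ and $v_i''(1-A_iv_i')^{-3}$ respectively. Convex combinations of
$Y_1$ and $Y_2$ are bi-Lipschitz and at bounded distance from the identity. Hence
\[
 \norm{\psi_1\circ Y_1-\psi_2\circ Y_2}_0
 \le C\norm{\psi_1-\psi_2}_0+C\norm{\psi_2'}_0\sup\abs{Y_1-Y_2}\;.
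\]
Both terms are at most $C(\norm{\Delta v}_2+\abs{\Delta A})$. The converse is the
same computation with $-A_i$ in place of $A_i$.
\end{proof}

\subsection{Dissipativity of the averaged linearisation}

Let $L_A$ be the derivative of $N_A$ at $v_*$, and $\bar L$ the average of
$L_{A^0(t)}$ over a period. With $\nu=\Phi'(v_*')>0$, we have
\[
 \bar Lw=Sw+2\nu(0)w'(0)\,v_*v_*'\;,\qquad Sw=(\nu w'+2\sigma v_*w)'\;.
\]
The idea is that $v_*v_*'$ is a supersolution for $S$. If it is used as a weight,
the nonlocal term disappears, because $w$ has integral zero. A small correction
gives the weight the desired decay.

\begin{proposition}[Coercivity]
\label{prop:Q}
Let $\omega=\tanh(\alpha y)/\cosh(\alpha y)$ and
\[
 \Omega=v_*v_*'+\theta\omega\;,\qquad
 Q(w_1,w_2)=\int_0^\infty\frac{w_1w_2}{\Omega}\dd y\;.
\]
For a sufficiently small fixed $\theta>0$, one has
\[
 \abs{Q(w_1,w_2)}\le C\norm{w_1}_1\norm{w_2}_0\;,\qquad
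 Q(w,\bar Lw)\le-c\norm w_0^2
\]
for all $w_1\in\cH^1$, $w_2\in\cH^0$ and $w\in\cH^3$.
\end{proposition}

\begin{proof}
For fixed $\theta$, the functions $\Omega$ and $\omega$ are comparable on
$(0,\infty)$. The first bound thus follows from Hardy's inequality.

Differentiating~\eqref{eq:profile} gives $\nu v_*''=-2\sigma v_*v_*'$, whence
\[
 S(v_*v_*')=\bigl(\nu\,(v_*')^2\bigr)'=\chi'(v_*')\,v_*''\;,\qquad
 \chi(s)=s^2\Phi'(s)\;.
\]
Here $\chi(s)$ is the average of $\ph_{A^0}(s)^2$, so that $\chi'(s)>0$ for $s>0$.
Therefore $S(v_*v_*')<0$ on $(0,\infty)$, and $S(v_*v_*')\le-c_Ry$ on any $[0,R]$.
On the other hand, $S\omega$ is smooth and odd, and
$S\omega/\omega\to\alpha^2-2\sigma\alpha<0$ as $y\to\infty$. Treating $[0,R]$ and
$[R,\infty)$ separately, with $R$ large, we find $c_0>0$ such that
$S\Omega\le-c_0\theta\omega$ on $(0,\infty)$ for all small $\theta$.

Write $w=\Omega\zeta$ and $\beta=\nu(0)\Omega'(0)>0$. Integration by parts gives
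\[
 Q(w,Sw)=-\int_0^\infty\nu\Omega(\zeta')^2
 +\frac12\int_0^\infty\zeta^2S\Omega-\frac\beta2\zeta(0)^2\;.
\]
Since $\int_0^\infty\Omega\zeta=0$, the nonlocal term contributes
\[
 2\beta\zeta(0)\int_0^\infty v_*v_*'\zeta
 =-2\beta\theta\zeta(0)\int_0^\infty\omega\zeta
 \le\frac\beta2\zeta(0)^2
 +2\beta\theta^2\int_0^\infty\omega\int_0^\infty\omega\zeta^2\;.
\]
Hence $Q(w,\bar Lw)\le-(\frac12c_0\theta-C\theta^2)\int_0^\infty\omega\zeta^2$,
with $C$ independent of $\theta$. For fixed small $\theta$, this is at most
$-c\norm w_0^2$.
\end{proof}

\subsection{The energy estimate over one period}

We say that $A:[0,T]\to I$ is \emph{$\kappa$-close} if
$\abs{T-T^0}+\sup_{[0,T]}\abs{A-A^0}\le\kappa$. For a large constant $K$, fixed in
the next proof, we use the equivalent Hilbert norms
\[
 \abs w_j^2=\norm w_j^2+KQ(w,w)\qquad\text{on $\cH^j$, $j\in\{2,4\}$}\;.
\]

\begin{proposition}[Comparison of profiles]
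\label{prop:energy}
Let $j\in\{2,4\}$, $T\le4T^0$ and $A:[0,T]\to I$. Let $v_1,v_2$ take values in
$v_*+\cH^j$ and satisfy, on $[0,T]$,
\begin{gather*}
 \partial_tv_1=\eps N_A(v_1)\;,\qquad \partial_tv_2=\eps[N_A(v_2)+R]\;,\\
 \norm{v_1-v_*}_j\le r\;,\qquad\norm{v_2-v_*}_{j+1}\le r\;,\qquad
 \norm R_{j-1}\le\varrho\;.
\end{gather*}
If $r$ and $\eps$ are small enough, then $w=v_1-v_2$ satisfies
\begin{equation}
\label{eq:crude}
 \sup_{[0,T]}\norm w_j^2\le C\bigl(\norm{w(0)}_j^2+\eps\varrho^2\bigr)\;.
\end{equation}
If in addition $A$ is $\kappa$-close, with $\kappa$ small enough, then
\begin{equation}
\label{eq:sharp}
 \abs{w(T)}_j^2\le(1-c\eps)\abs{w(0)}_j^2+C\eps\varrho^2\;.
\end{equation}
\end{proposition}

\begin{proof}
We have $N_A(v)=\ph_A'(v')v''+2\ph_A(v'(0))vv'$, and the difference of the
principal parts is
\[
 \ph_A'(v_1')w''+\bigl[\ph_A'(v_1')-\ph_A'(v_2')\bigr]v_2''\;.
\]
Since $H^{j-1}$ is an algebra that multiplies $H^{j-1}_\alpha$, and
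$\abs{w'(0)}\le C\norm w_2$, it follows that
\begin{equation}
\label{eq:w}
 \partial_tw=\eps(L_Aw+F)\;,\qquad \norm F_{j-1}\le Cr\norm w_{j+1}+\varrho\;.
\end{equation}
The leading coefficient of $L_A$ is bounded below. Integrating by parts once, and
interpolating between $\norm w_0$ and $\norm w_{j+1}$, we obtain for small $r$
\begin{equation}
\label{eq:garding}
 \frac{\mathrm d}{\mathrm dt}\norm w_j^2
 \le\eps\bigl(-c\norm w_{j+1}^2+C\norm w_0^2+C\varrho^2\bigr)\;.
\end{equation}
Gr\"onwall's lemma gives~\eqref{eq:crude}.

Now put $X=\varrho^2+\int_0^T\norm w_{j+1}^2\dd t$. By~\eqref{eq:w},
$\norm{w(t)-w(s)}_1\le C\eps X^{1/2}$. The inequality
$\norm\cdot_2^2\le C\norm\cdot_1\norm\cdot_3$ then yields
\[
 \int_0^T\!\!\int_0^T\norm{w(t)-w(s)}_2^2\dd s\dd t\le C\eps X\;.
\]
The form $Q(w,L_Aw)$ is bounded on $\cH^2$, so we may replace $w(t)$ by $w(s)$ and
average over $s$:
\begin{align*}
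 \int_0^TQ(w,L_Aw)\dd t
 &\le\int_0^TQ\Bigl(w(s),\frac1T\int_0^TL_{A(t)}w(s)\dd t\Bigr)\dd s+C\sqrt\eps X\\
 &\le-c\int_0^T\norm w_0^2\dd s+C(\sqrt\eps+\kappa)X\;.
\end{align*}
The second line uses Proposition~\ref{prop:Q}, and the fact that the mean of
$L_{A(t)}$ differs from $\bar L$ by $O(\kappa)$ as a map from $\cH^2$ to $\cH^0$.
Together with~\eqref{eq:w}, this shows that
\[
 \bigl[Q(w,w)\bigr]_0^T\le\eps\Bigl(-c\int_0^T\norm w_0^2\dd t
 +C(\sqrt\eps+\kappa+r)X+C\varrho X^{1/2}\Bigr)\;.
\]
Add $K$ times this bound to the integral of~\eqref{eq:garding}, with $K$ so large
that the terms in $\norm w_0^2$ have a negative sum. For small $\eps$, $\kappa$ and
$r$, we get
\[
 \abs{w(T)}_j^2-\abs{w(0)}_j^2\le\eps(-cX+C\varrho^2)\;.
\]
Finally, \eqref{eq:garding} gives $\norm{w(T)}_j^2\le\norm{w(s)}_j^2+C\eps X$ for
every $s$. Averaging over $s$ shows that $\abs{w(T)}_j^2\le CX$,
and~\eqref{eq:sharp} follows.
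\end{proof}

\section{The forced oscillator}
\label{sec:ode}

In this section we regard the viscous term as a given small forcing $q$, and study
\begin{equation}
\label{eq:forced}
 \dot M=\frac14a(E,M)-q(t)\;,\qquad\eta\dot E=g(E,M)\;.
\end{equation}
Forcings are extended by zero beyond the time interval under consideration. For a
small fixed $r_\Sigma>0$, let
$\Sigma=\{M=M_\Sigma,\ \abs{E-E_\Sigma}\le r_\Sigma\}$. We only discuss the upper
fold $(E_-,M_+)$, as the lower one is obtained by reversing signs.

\subsection{Following the singular cycle}

\begin{lemma}[Tracking]
\label{lem:tracking}
As $\eta$ and $\sup\abs q$ tend to $0$, the solutions starting on $\Sigma$ at time
$0$ satisfy $M\to M^0$ uniformly on $[0,4T^0]$. After an initial layer of vanishing
length, their graphs converge to that of $(E^0,M^0)$, with the jumps filled in.
The convergence is uniform in the starting point.

Moreover, $\dot E\ge c$ while the solution is in a fixed neighbourhood of the upper
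fold, and $\abs{\dot E}\le C$ around its returns to $\Sigma$.
\end{lemma}

\begin{proof}
For $\eta=0$ this is immediate, so let $\eta>0$. We have $\abs{\dot M}\le C$, whereas
$\abs{\dot E}\ge c/\eta$ on any compact set where $g\ne0$. Consider a solution
starting in the basin of a stable branch for the fast equation, with $M$ away from
the value at which that branch ends. It enters any given thin tube around the
branch within time $O(\eta)$. The vector field points inwards on the sides of the
tube, so the solution stays there until it approaches the fold. In the tube,
$\dot M$ is as close as we wish to its singular value.

Around the fold, take a rectangle $\abs{E-E_-}\le\ell$, $\abs{M-M_+}\le\ell'$, with
$\ell'<\ell$ so small that $g>0$ on both vertical sides. The solution enters from
below, and $\dot M\ge c$ inside. It therefore leaves within time $2\ell'/c$, through
the top or the right side. Both lie in the basin of the right branch. Since the
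tubes and $\ell$ are arbitrarily small, the convergence follows.

For the last claim, we use
$\eta\ddot E=\partial_Eg\,\dot E+\partial_Mg\,\dot M$. Near the left branch and away
from the fold, $-\partial_Eg$ and $\partial_Mg\,\dot M$ lie between two positive
constants. Since $\abs{\dot E}\le C/\eta$ initially, we get $c\le\dot E\le C$ after
any fixed time spent there. The lower bound persists near the fold, where
$\partial_Eg\ge-C$ and $\partial_Mg\,\dot M\ge c$.
\end{proof}

\subsection{Lipschitz dependence, uniformly in $\eta$}

\begin{proposition}[Comparison of oscillations]
\label{prop:ode}
Consider two solutions of~\eqref{eq:forced} with forcings $q_1$ and $q_2$.
Solution~$2$ starts on $\Sigma$ at time $0$, and solution~$1$ starts at a time
$t_0\in[0,\frac32T^0]$. Assume that $r_\Sigma$, $\eta$, $\sup\abs{q_i}$ and
\[
 \Lambda=\abs{\Delta E(t_0)}+\abs{\Delta M(t_0)}+\norm{\Delta q}_{L^1(t_0,\infty)}
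\]
are small enough.
\begin{enumerate}
\item For each $t\in[t_0,3T^0]$, there is a $t'$ such that
\begin{equation}
\label{eq:matched}
 \abs{t-t'}+\abs{E_1(t)-E_2(t')}+\abs{M_1(t)-M_2(t')}\le C\Lambda\;.
\end{equation}
In particular, $\abs{\Delta M(t)}\le C\Lambda$. If solution~$2$ returns to $\Sigma$
at a time $T_2\in[t_0+\frac12T^0,\frac52T^0]$, then solution~$1$ crosses $\Sigma$ at
a time $T_1$ with $\abs{T_1-T_2}+\abs{E_1(T_1)-E_2(T_2)}\le C\Lambda$.
\item If both solutions start on $\Sigma$ at time $0$, and $T_1,T_2$ are their first
return times, then
\[
 \sup_{[0,3T^0]}\abs{\Delta M}+\abs{T_1-T_2}+\abs{E_1(T_1)-E_2(T_2)}
 \le C\bigl(\eta\abs{\Delta E(0)}+\norm{\Delta q}_{L^1}\bigr)\;.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call a pair $(t,t')$ \emph{matched} if~\eqref{eq:matched} holds. We propagate this
property through a bounded number of stages, starting from $(t_0,t_0)$. At the
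start of a stage, we translate the two solutions in time so that the current matched
pair $(t,t')$ becomes $(0,0)$. This changes the integral of $\Delta q$ over any
interval by at most $2\abs{t-t'}\sup\abs{q_2}$. Hence
\begin{equation}
\label{eq:DeltaM}
 \abs{\Delta M(t)}\le\Lambda_1
 +C_0\int_0^t\bigl(\abs{\Delta M}+\abs{\Delta E}\bigr)\dd s\;,
\end{equation}
where $\Lambda_1\le C\Lambda$ and $C_0$ depends only on $a$. In the first stage, we
can take $\Lambda_1=\abs{\Delta M(t_0)}+\norm{\Delta q}_{L^1}$. Let $Z_\ell$ denote
the closed square of half-side $\ell$ centred at a fold. We fix $\ell$ below, and
then take the quantities in the statement small compared with it. Assume first that
$\eta>0$.

\smallskip\noindent
\textbf{Away from the folds.} This stage lasts until solution~$2$ enters the next
square $Z_{\ell/2}$. Consider the part of $\Gamma$ between the two squares that
consists of the upper jump and the right branch. Put
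\[
 \rho(E)=\frac{e_+(M_+)-E}{g(E,M_+)}\;.
\]
This function is positive and $C^1$ from $E_-$ (excluded) to slightly beyond
$e_+(M_+)$, where $g(\cdot,M_+)$ has a simple zero. We have $\partial_E(\rho g)=-1$
on the jump, and $\partial_E(\rho g)=\rho\,\partial_Eg<0$ on the branch. So
$\partial_E(\rho g)\le-c$ in a neighbourhood of this part of $\Gamma$. By
Lemma~\ref{lem:tracking}, solution~$2$ stays well inside this neighbourhood. As long
as $\Delta E$ and $\Delta M$ are small, $W=\int_{E_2}^{E_1}\rho$ is comparable to
$\Delta E$ and satisfies
\[
 \eta\frac{\mathrm d}{\mathrm dt}\abs W\le-c\abs W+C\abs{\Delta M}\;.
\]
Thus $\int_0^t\abs{\Delta E}\le C\eta\abs{\Delta E(0)}+C\int_0^t\abs{\Delta M}$.
Inserting this in~\eqref{eq:DeltaM} and using Gr\"onwall's lemma, we get
\begin{equation}
\label{eq:hyperbolic}
 \abs{\Delta M(t)}\le C\bigl(\Lambda_1+\eta\abs{\Delta E(0)}\bigr)\;,\qquad
 \abs{\Delta E(t)}\le
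 C\bigl(\Lambda_1+(\eta+\mathrm{e}^{-ct/\eta})\abs{\Delta E(0)}\bigr)\;.
\end{equation}
So the differences do remain small, and $(t,t)$ is matched throughout the stage.

\smallskip\noindent
\textbf{Through a fold.} Here solution~$2$ is in the upper square $Z_{\ell/2}$ at
time $0$. In a fixed neighbourhood of the fold, we have $\partial_Mg>0$, and
$\dot M_1,\dot M_2,\dot E_2\ge c_1$ with $c_1$ independent of $\ell$. Let $s_i$ be the
exit time of solution~$i$ from $Z_\ell$, and set
\[
 s=\min(s_1,s_2)\;,\qquad \mu=\sup_{[0,s]}\abs{\Delta M}\;,\qquad
 \tau=\frac{\mu+\abs{\Delta E(0)}}{c_1}\;.
\]
Both $s$ and $\tau$ are $O(\ell)$. For small $\ell$, solution~$2$ therefore lies in
the fixed neighbourhood during $[-\tau,s_2]$. By Lemma~\ref{lem:tracking}, it leaves
$Z_\ell$ through the right side.

By the choice of $\tau$, we have $M_2(t-\tau)\le M_1(t)\le M_2(t+\tau)$ for
$t\in[0,s_1]$, each inequality holding as long as the argument of $M_2$ is at most
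$s_2$. With the same proviso, $E_2(-\tau)\le E_1(0)\le E_2(\tau)$. Let $\hat E$ be
$E_2$ truncated to $[E_--\ell,E_-+\ell]$, and frozen at $E_-+\ell$ after $s_2$. Since
$g$ increases with $M$, the comparison principle for the scalar equation
$\eta\dot E=g(E,M(t))$ gives
\begin{equation}
\label{eq:trap}
 \hat E(t-\tau)\le E_1(t)\le\hat E(t+\tau)\qquad\text{for $0\le t\le s_1$}\;,
\end{equation}
and in particular $s_1\le s_2+\tau$. As $\hat E$ is nondecreasing,
\[
 \int_0^s\abs{\Delta E}\dd t\le\int_0^s[\hat E(t+\tau)-\hat E(t-\tau)]\dd t
 \le4\ell\tau\;.
\]
Now~\eqref{eq:DeltaM} yields $\mu\le C\Lambda+C_1\ell\mu$, with $C_1$ independent of
$\ell$. We fix $\ell\le1/(2C_1)$, and conclude that $\mu+\tau\le C\Lambda$.

For small $\Lambda$, Lemma~\ref{lem:tracking} shows that during $[-\tau,s_2]$,
solution~$2$ is in $Z_\ell$ and stays away from its three other sides.
By~\eqref{eq:trap} and the intermediate value theorem, each $t\le s_1$ has a partner
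$t'\le s_2$ with $\abs{t-t'}\le\tau$ and $E_1(t)=E_2(t')$. This pair is matched. Hence
solution~$1$ also leaves through the right side, and $(s_1,s_2)$ is matched.

\smallskip
For $\eta=0$, the first kind of stage reduces to Gr\"onwall's lemma. In the second,
$s_i$ is the time at which $M_i$ reaches $M_+$, and $\hat E$ is frozen at $E_-$. Then
\eqref{eq:trap} follows from the monotonicity of $e_-$, and both solutions jump to the
same point.

This proves~\eqref{eq:matched}. The claim on crossings follows, because
$\dot M_2\ge c$ and $\abs{\dot E_2}\le C$ near $T_2$. For part~2,
apply~\eqref{eq:hyperbolic} up to a small fixed time $t_1$, where
$\mathrm{e}^{-ct_1/\eta}\le C\eta$, and then apply part~1 with $t_0=t_1$.
\end{proof}

\section{Periodic solution and stability}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}. The system~\eqref{eq:v}
contains~\eqref{eq:forced}, with $q=\frac\eps2\ph_A(v'(0))$.

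\subsection{The Poincar\'e map}

States with $M=M_\Sigma$ are written $z=(v,E)$, where $E=E_\Sigma$ if $\eta=0$. For a
small fixed $r_1\le r_\Sigma/2$, let
\begin{align*}
 B_2&=\{(v,E):v\in v_*+\cH^2,\ \abs{v-v_*}_2\le2r_1,\ \abs{E-E_\Sigma}\le2r_1\}\;,\\
 B_4&=\{(v,E):v\in v_*+\cH^4,\ \abs{v-v_*}_4\le r_1,\ \abs{E-E_\Sigma}\le r_1\}\;,
\end{align*}
and put $\dist(z_1,z_2)^2=\abs{\Delta v}_2^2+\abs{\Delta E}^2$. Closed balls of
$\cH^4$ are weakly compact, so $B_4$ is complete for $\dist$.

Take an initial state in $B_j$. As long as $A\in I$ and $\norm{v-v_*}_j\le r$, we have
$q=O(\eps)$. Then Lemma~\ref{lem:tracking} keeps $A$ in the interior of $I$,
and~\eqref{eq:crude} with $v_2=v_*$ gives
\[
 \norm{v-v_*}_j\le C(r_1+\sqrt\eps)\le r/2\;.
\]
The solution therefore exists on $[0,4T^0]$ and obeys these bounds. It returns to
$\Sigma$ at a time $T$, and $A$ is $\kappa$-close on $[0,T]$, where $\kappa\to0$ as
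$(\eps,\eta)\to0$. This defines the Poincar\'e map $\Pi$ on $B_2$. Since $v=u$ on the
section, it is also the Poincar\'e map of~\eqref{eq:system}.

\begin{proposition}[Contraction]
\label{prop:contraction}
For small $\eps$ and $\eta$, one has $\Pi(B_4)\subset B_4$. There is a
$\delta_1>0$ such that
\begin{equation}
\label{eq:contraction}
 \dist(\Pi z_1,\Pi z_2)\le(1-\delta_1\eps)\dist(z_1,z_2)
 \qquad\text{for all $z_1\in B_2$, $z_2\in B_4$}\;.
\end{equation}
\end{proposition}

\begin{proof}
Given a solution $v$ starting in $B_4$, we compare it with
\[
 v_2(t)=v_*+\eps\int_0^t\bigl[N_{A(s)}(v_*)-\bar N\bigr]\dd s\;,\qquad
 \bar N=\frac1T\int_0^TN_{A(s)}(v_*)\dd s\;.
\]
We have $v_2(0)=v_2(T)=v_*$ and $\norm{v_2-v_*}_5\le C\eps$, while
$\norm{\bar N}_3\le C\kappa$ by Proposition~\ref{prop:profile}.
So~\eqref{eq:sharp} applies with $j=4$ and $\varrho=C(\kappa+\eps)$, giving
\[
 \abs{v(T)-v_*}_4^2\le(1-c\eps)r_1^2+C\eps(\kappa+\eps)^2\le r_1^2\;.
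\]
Lemma~\ref{lem:tracking} gives $\abs{E(T)-E_\Sigma}\le r_1$. Hence
$\Pi(B_4)\subset B_4$.

Next take $z_1\in B_2$ and $z_2\in B_4$, and put $w=\Delta v$ and
$\mu=\sup_{[0,3T^0]}\abs{\Delta M}$. Proposition~\ref{prop:energy} applies with $j=2$,
$A=A_1$ and $R=N_{A_2}(v_2)-N_{A_1}(v_2)$, so that $\varrho=C\mu$.
By~\eqref{eq:crude},
\begin{equation}
\label{eq:feedback}
 \norm{w(t)}_2\le C(\norm{w(0)}_2+\mu)\;,\qquad
 \abs{\Delta q(t)}\le C\eps(\norm{w(0)}_2+\mu)\;.
\end{equation}
We insert this in part~2 of Proposition~\ref{prop:ode} and absorb the term $C\eps\mu$.
The result is
\begin{equation}
\label{eq:return}
 \mu+\abs{T_1-T_2}+\abs{E_1(T_1)-E_2(T_2)}\le Cm\;,\qquad
 m=\eta\abs{\Delta E(0)}+\eps\norm{w(0)}_2\;.
\end{equation}
Since $v_2-v_*$ is bounded in $\cH^4$, we have $\norm{\partial_tv_2}_2\le C\eps$, and
so $\norm{v_2(T_1)-v_2(T_2)}_2\le C\eps m$. Combining this with~\eqref{eq:sharp} at
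time $T_1$ and Young's inequality, we get
\[
 \abs{v_1(T_1)-v_2(T_2)}_2^2\le(1-c\eps)\abs{w(0)}_2^2+C\eps m^2\;.
\]
With~\eqref{eq:return}, this gives
\[
 \dist(\Pi z_1,\Pi z_2)^2
 \le(1-c\eps+C\eps^2)\abs{w(0)}_2^2+C\eta^2\abs{\Delta E(0)}^2\;,
\]
which implies~\eqref{eq:contraction}.
\end{proof}

\subsection{Existence, period and linear stability}
\label{ssec:existence}

By Banach's theorem, $\Pi$ has a unique fixed point $z_p\in B_4$. It generates a
periodic solution, which we normalise to be at $z_p$ at time $0$. The fixed point is
the limit of the iterates of $(v_*,E_\Sigma)$, whose profiles are increasing. Thus
$n_p(0)$ is nondecreasing, and~\eqref{eq:monotone} holds at all times by periodicity.

For $q=0$, Lemma~\ref{lem:tracking} and Proposition~\ref{prop:ode} show that the
return map of~\eqref{eq:forced} is a contraction of $\Sigma$. Its fixed point $E^\eta$
generates the limit cycle of period $T^\eta$. Comparing this cycle with our solution,
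we find
\[
 \abs{T_p-T^\eta}+\abs{E_p(0)-E^\eta}\le C\eta\abs{E_p(0)-E^\eta}+C\eps\;.
\]
This proves part~1 of Theorem~\ref{thm:main}.

The $\dist$-ball of radius $r_1$ around $z_p$ lies in $B_2$,
so~\eqref{eq:contraction} holds on it with $z_2=z_p$. For $\eta>0$, the map $\Pi$ is
$C^1$, because the flow is $C^1$ and crosses the section transversally. Hence
$D\Pi(z_p)$ has norm at most $1-\delta_1\eps$. This proves part~2.

\subsection{Attraction with asymptotic phase}

Take data as in part~3. We may assume that $t_0\in[0,T_p)$, and we let the solution
start at time $t_0$. Label it $1$, and label the periodic solution $2$. At time $t_0$,
we have $\abs{\Delta M}\le Cd$, and $\norm{\Delta v}_2\le Cd$ by
Lemma~\ref{lem:shear}.

As long as $A_1\in I$ and $\norm{v_1-v_*}_2\le r$, the bounds~\eqref{eq:feedback} hold
with initial time $t_0$. Part~1 of Proposition~\ref{prop:ode} then gives
$\mu\le Cd+C\eps\mu$, whence $\Lambda\le Cd$ and
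\begin{equation}
\label{eq:onecycle}
 \norm{\Delta v(t)}_2+\abs{\Delta M(t)}
 +\inf_s\bigl[\abs s+\abs{E_1(t)-E_2(t+s)}\bigr]\le Cd\;.
\end{equation}
If $r_0$ is small, this keeps both conditions strictly satisfied,
so~\eqref{eq:onecycle} holds on all of $[t_0,3T^0]$. Moreover, the solution crosses
$\Sigma$ at a time $t_1=2T_p+O(d)$, in a state $z_1$ with $\dist(z_1,z_p)\le Cd$.

By~\eqref{eq:contraction}, it then returns forever, at times $t_k$ and in states
$z_k$. The distances $d_k=\dist(z_k,z_p)$ satisfy
$d_{k+1}\le(1-\delta_1\eps)d_k$. With $b_k=\abs{E(t_k)-E_p(0)}\le d_k$, the
bound~\eqref{eq:return} reads
\[
 b_{k+1}+\abs{t_{k+1}-t_k-T_p}\le C(\eta b_k+\eps d_k)\;.
\]
Since $\eps\sum_{l\ge k}d_l\le d_k/\delta_1$, summing this and absorbing the terms
$C\eta b_l$ gives
\[
 \sum_{l\ge k}\abs{t_{l+1}-t_l-T_p}\le Cd_k\;.
\]
Therefore $t_k=(k+1)T_p+\vartheta+O(d_k)$ for some $\vartheta=O(d)$.

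Finally, we apply~\eqref{eq:onecycle} starting from each $t_k$. For
$t\in[t_k,t_{k+1}]$, it bounds by $Cd_k$ the distance to the periodic solution at time
$t-t_k$. Modulo $T_p$, this time equals $t-\vartheta+O(d_k)$. The pair $(v_p,M_p)$ is
Lipschitz in time with values in $(v_*+\cH^2)\times\R$, so we may replace $t-t_k$ by
$t-\vartheta$. The same applies on $[t_0,t_1]$, with $d$ in place of $d_k$. Since
$d_k\le C\mathrm{e}^{-\delta\eps t}d$ on $[t_k,t_{k+1}]$, Lemma~\ref{lem:shear}
gives~\eqref{eq:decay_n} and~\eqref{eq:decay_E} with $t_*=t_0-\vartheta$. Monotonicity
and the bounds $0<n<1$ come from~\eqref{eq:monotone}. A periodic orbit that converges
to ours coincides with it. This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Necessity of the changes in the statement}
\label{app}

The estimates printed in \cite[Theorem~2.7]{BBH} are
\begin{align*}
 \norm{n(t)-n_p(t+t_0)}_{H^2}
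 &\le C\mathrm{e}^{-\delta\eps t}\norm{n_0-n_p(t_0)}_{H^2}\;,\\
 \abs{E(t)-E_p(t+t_0)}&\le C\mathrm{e}^{-\delta\eps t}\abs{E_0-E_p(t_0)}\;,
\end{align*}
for data close to $(n_p,E_p)(t_0)$ in $H^2\times\R$ and obeying a bound on
$\partial_xn_0$. We assume that the orbit itself satisfies this slope bound strictly.
The data below are then all admissible.

\smallskip\noindent
\textbf{(A) The phase.} Take the data $(n_p,E_p)(t_0+s)$ with $s\ne0$ small. The
left-hand sides are periodic and not identically zero, so they do not decay.

\smallskip\noindent
\textbf{(B) The joint distance.} Let $\eta>0$, $t_0=0$, $E_0=E_p(0)$, and let $M(0)$
differ slightly from $M_\Sigma$. The second estimate would force $E=E_p$ for all
times. But $\dot E(0)\ne\dot E_p(0)$, because $\partial_Mg>0$.

\smallskip\noindent
\textbf{(C) The weight.} Suppose that $\abs a\le a_0$, as in
\cite[Theorem~2.1]{BBH}. For small $\theta>0$, take
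\[
 u_0=(1-\theta)u_p(0)+\theta\frac{x}{\sqrt{1+x^2}}\;.
\]
This profile is odd and increasing, and it is $O(\theta)$-close to $u_p(0)$ in
$H^2\cap L^1$. The function $p=1-u$ solves
$\partial_tp=au\,\partial_xp+\eps\,\partial_{xx}p$, with $p(t,0)=1$. On $x\ge0$, the
function $\frac\theta2(1+x+a_0t)^{-2}$ is a subsolution, and it lies below $p$
initially and at $x=0$. Hence $1-u(t,t)\ge c\theta t^{-2}$ for $t\ge1$. On the other
hand, $1-u_p(s,t)\le C\mathrm{e}^{-\alpha t/2}$ for all $s$. The $H^2$ distance from
$n(t)$ to the whole orbit is thus at least $c\theta t^{-2}$ for large $t$, and no
exponential rate holds.

\smallskip\noindent
\textbf{(D) The time offset.} Let $\eta=0$, and start from $v=v_p(0)+\theta\psi$ on the
section. Here $\psi\in\cH^4$ is supported near $0$ with $\psi'(0)>0$, and $\theta>0$ is
small and independent of $\eps$. During $[0,2T^0]$, both $v$ and $v_p$ move by
$O(\eps)$ in $\cH^2$. For small $\eps$, every value of $v'(t,0)$ on this interval
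therefore exceeds every value of $v_p'(t,0)$. By~\eqref{eq:v}, $M$ descends from $M_+$
to $M_-$ in strictly less time than $M_p$ does. So, whatever $t_*$ is, there are times
at which $E(t)$ and $E_p(t+t_*)$ lie on different branches. Their difference is then at
least $E_+-E_-$, however small $\theta$ is.

\end{document}
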